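# Optimal latent width of polynomial encoder-decoder networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many latent variables does a neural network need in order to represent a quantum state across a cut? For decoders of degree $p$, Wang, Paul and Fu bounded this number from below using the Schmidt rank $R$ and from above using the subsystem dimension $D$. Their two bounds can differ by a factor exponential in the system size. Here we determine the minimal width to within one latent variable, for all $p\ge2$, all $R$ and $D$, and almost every state of Schmidt rank $R$. The same width suffices for every state of that rank, up to four additional variables when $p\ge3$ and a lower-order correction when $p=2$. We also prove that the threshold persists under approximation, with fidelity bounds that are independent of the system size.

---

**Introduction.** The Schmidt rank measures the cost of reassembling a wavefunction bilinearly from its two halves. Neural quantum states [1] reassemble it nonlinearly, which lets small networks describe some highly entangled states [2]. Their limitations have been studied through entanglement, mutual information and Walsh spectra [3–5].

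Wang, Paul and Fu [6] recently isolated the role of the nonlinearity. In their model, each side of the cut is encoded into $K$ complex numbers, and the two encodings are combined by a polynomial of degree at most $p$ in each. They showed that the entangling power of this network equals
$$
N(K)=\binom{K+p}{p}.
$$
They also showed that the minimal width of a state with Schmidt rank $R$ and subsystem dimension $D$ obeys
$$
K_p(R)\le K_{\min}\le K_p(D),\qquad K_p(M)=\min\{K\ge1:N(K)\ge M\}. \tag{1}
$$
This determines $K_{\min}$ when $R=D$, but otherwise leaves a wide interval. For $D=2^n$, $R=\sqrt D$ and $p=2$, the two bounds are of order $2^{n/4}$ and $2^{n/2}$.

In this work we close that gap. We show that the width is governed by the smallest integer $K\ge1$ satisfying
$$
\frac KR+\frac{N(K)}{D}\ \ge\ 1+\frac{K(K+1)}{RD}, \tag{2}
$$
which we denote by $\kappa$. For a typical state, the entangling power must therefore be compared with the dimension $D$, even when the Schmidt rank is much smaller. Until $N(K)$ becomes a finite fraction of $D$, a nonlinear decoder saves almost no width.

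**Encoding as interpolation.** Let $x\in X_A$ and $y\in X_B$ range over finite sets of sizes $D_A$ and $D_B$. Label the sides so that $D=D_A\ge D_B$. Following Ref. [6], a representation of width $K\ge 1$ is an identity
$$
f(x,y)=g\bigl(\phi_A(x),\phi_B(y)\bigr).
$$
The encoders $\phi_A,\phi_B$ are arbitrary maps into $\mathbb C^K$, and the decoder $g$ has total degree at most $p$ in each argument.

Fix a rank factorization $f(x,y)=\sum_{\alpha=1}^R a_\alpha(x)b_\alpha(y)$. It defines two sets of points, $a(x)$ and $b(y)$, in $\mathbb C^R$. A representation of width $K$ exists if and only if each set lies in the image of some polynomial map $\mathbb C^K\to\mathbb C^R$ of degree at most $p$.

Indeed, given such maps $F_A$ and $F_B$, we choose preimages as the encoders and set $g(u,v)=F_A(u)\cdot F_B(v)$. Conversely, each $a_\alpha$ is a linear combination of the columns $f(\cdot,y)$, so it is a polynomial of degree at most $p$ in $\phi_A$. The same holds on side $B$.

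We must therefore understand the image of
$$
\Phi_K(F;z^1,\dots,z^D)=\bigl(F(z^1),\dots,F(z^D)\bigr)\in\mathbb C^{RD}, \tag{3}
$$
where both the map $F$ and the latent points $z^x\in\mathbb C^K$ vary. This is Lê's evaluation map [7] from the theory of elusive functions [8,9], where counting parameters is a standard way to find points outside an image. Our main task is the converse: to show that the count is attained. The related projective question is the interpolation problem for Veronese varieties [10,11].

**Rank-two example.** Take $R=2$, $p=2$ and $K=1$. The upper bound in Eq. (1) fixes the latent points first and then solves a linear system for $F$. This accommodates $N(1)=3$ configurations.

However, the image of a general quadratic map $\mathbb C\to\mathbb C^2$ is a parabola, and a parabola can be drawn through four general points. The fourth point is gained by letting the encoder depend on the state. Five general points determine a conic that is not a parabola, so the gain stops there. Equation (2) gives exactly this answer, $D\le4$.

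**Polynomial decoders.** We now state the general result. "Almost every" means for all factors $(a,b)$ outside a set of Lebesgue measure zero.

**Theorem 1.** *Let $p\ge2$ and $1\le R\le D_B\le D$, and define $\kappa$ by Eq. (2).*

*(a) Almost every $f$ of Schmidt rank $R$ satisfies*
$$
\kappa\le K_{\min}\le\kappa+1. \tag{4}
$$
*In particular, every $f$ of rank at most $R$ can be approximated to arbitrary precision at width $\kappa+1$.*

*(b) Every $f$ of Schmidt rank $R$ satisfies*
$$
K_{\min}\le
\begin{cases}
\kappa+3, & p\ge4,\\
\kappa+4, & p=3,\\
\kappa+2+4\lceil\sqrt{\kappa+1}\,\rceil, & p=2.
\end{cases} \tag{5}
$$

Substitution in Eq. (2) shows that $\kappa\le\min\{R,K_p(D)\}$. By part (a), no upper bound that depends only on $(p,R,D)$ can be smaller than $\kappa$. Part (b) is therefore optimal up to the displayed corrections.

We first prove the lower bound. Let $1\le K<\kappa$, so that $K+1\le R\le D$. The domain of $\Phi_K$ has dimension $RN(K)+KD$. An invertible affine map $L$ of $\mathbb C^K$ acts on this domain by $(F,z^x)\mapsto(F\circ L^{-1},Lz^x)$ and leaves $\Phi_K$ unchanged. The action is free on the dense open set where the $z^x$ affinely span $\mathbb C^K$. Hence the image has dimension at most
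$$
RN(K)+KD-K(K+1)<RD,
$$
and almost every $a$ lies outside it.

The upper bounds require more than a count, because the parameters could have further redundancies. We exclude them by constructing a point at which the differential of $\Phi$ is surjective, after adding a few latent variables. The construction splits the polynomials into blocks of linear functions and distributes the available tangent directions evenly among the outputs. The rounding losses of all blocks together cost a single latent variable, which gives Eq. (4).

For Eq. (5), we also arrange that $F$ vanishes at every latent point. The image of $\Phi$ then contains a neighborhood of zero. Since the image is invariant under scaling, it is the whole space. Complete proofs are given in the Supplemental Material.

Three regimes illustrate the theorem. Each statement below holds for almost every state of rank $R$.

1. *Low rank.* If $D>R\,N(R-1)$, Eq. (2) fails for all $K<R$, so $K_{\min}=R$ exactly. For fixed $R$ and $D=2^n$ with $n$ large, no decoder of degree polynomial in $n$ saves even one variable over the Schmidt decomposition.

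2. *Crossover.* For fixed $p$ and $R\to\infty$, the last term of Eq. (2) vanishes, and $K_{\min}\sim\theta R$. Here $\theta$ is the positive root of
$$
\theta+\frac{R^p}{p!\,D}\,\theta^p=1.
$$
The example following Eq. (1) thus has $K_{\min}\sim(\sqrt3-1)\,2^{n/2}$, and neither bound in Eq. (1) is asymptotically attained.

3. *High degree.* Let $D=2^n$ and $p=n$, so that $K_p(D)\simeq0.29n$ [6]. If $R\ge2K_p(D)$, Eq. (2) forces $N(\kappa)\ge D/2$. Since $N(K+1)\ge2N(K)$ for $K<p$, we get $K_{\min}\ge K_p(D)-1$. A typical state of Schmidt rank about $0.6n$ therefore needs the width of $n$ Bell pairs, to within one variable. The lower bound in Eq. (1) is only $1$ in this case.

**Approximate representations.** A dimension count leaves open whether a much narrower network could come close to the target. To rule this out, define
$$
\mathcal F_K(f)=\sup_{f'}|\langle f'|f\rangle|^2,
$$
where $f'$ ranges over normalized states of width $K$. We place no restriction on their Schmidt rank or on the size of the network parameters.

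**Theorem 2.** *Let $f$ be a Haar-random state in $\mathbb C^D\otimes V$, where $V$ is any $R$-dimensional subspace on side $B$. Then*
$$
\mathbb E\,\mathcal F_K\le 4e\left(\lceil\log_2(p+1)\rceil\frac KR+\frac{N(K)}D\right). \tag{6}
$$
*Moreover, suppose that $K/R+N(K)/D\le1-\delta$ with $\delta>0$, and set $\lambda=\lceil(e^3(p+2))^{1/\delta}\rceil$. Then*
$$
\Pr\bigl[\mathcal F_K\ge e^{-1/\lambda}\bigr]\le\lambda\,e^{-RD}. \tag{7}
$$

By Eq. (7), missing the threshold by a fixed fraction costs an infidelity bounded below in terms of $p$ and $\delta$ alone. For comparison with Eq. (6), keeping the $K\le R$ largest Schmidt coefficients already gives fidelity at least $K/R$. When $N(K)/D\le K/R$, polynomial decoders improve on this by at most a factor $O(\log p)$ on average.

In conclusion, Eq. (2) determines the latent width of typical states at every Schmidt rank to within one variable, and the hardest states need little more. Both values in Eq. (4) occur. The low-rank regime has $K_{\min}=\kappa$, while $p=2$ and $R=D=7$ give $\kappa=2$ and $K_{\min}=3$. We have not determined which value occurs in general, nor whether the correction for $p=2$ in Eq. (5) can be made constant. As in Ref. [6], the upper bounds allow arbitrary encoders and do not control the cost of evaluating them.

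---

# Supplemental Material

We prove the upper bounds of Theorem 1, and then Theorem 2.

If $\kappa=R$, the Schmidt decomposition gives all the upper bounds. We therefore fix $K=\kappa<R$ and write $c=R-K$ and $N=N(K)$. Equation (2) then reads
$$
D\le N+\frac{K(N-K-1)}c\le\frac{RN}c. \tag{S1}
$$
By the reduction in the main text, it suffices to interpolate $D$ points of $\mathbb C^R$, since points can be discarded on the smaller side.

**Linearization.** Let $J$ be a matrix-valued function on the latent space. Call a finite list of latent points $z^x$ *free for $J$* if, for all target vectors $w_x$, the system
$$
h(z^x)+J(z^x)\,\xi_x=w_x\qquad\text{for all }x \tag{S2}
$$
can be solved for vectors $\xi_x$ and a polynomial map $h$ of degree at most $p$. This is the surjectivity of a linear map, so it is a Zariski-open condition on the matrices $J(z^x)$. It is preserved by discarding points, deleting rows of $J$, and multiplying columns of any $J(z^x)$ by nonzero scalars.

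**Lemma 1.** *Let $F:\mathbb C^W\to\mathbb C^R$ have degree at most $p$, and let $J$ consist of some columns of its Jacobian. If $D$ points are free for $J$, then the image of $\Phi_W$ contains a dense Zariski-open subset of $\mathbb C^{RD}$. If $F$ also vanishes at these points, then $\Phi_W$ is onto.*

*Proof.* The differential of $\Phi_W$ sends $(h,\delta z^x)$ to $\bigl(h(z^x)+dF(z^x)\delta z^x\bigr)_x$. It is surjective by Eq. (S2), so the image of $\Phi_W$ contains a neighborhood of $(F(z^x))_x$. The image is constructible by Chevalley's theorem, and therefore contains a dense Zariski-open set. It is also invariant under scaling, because $\Phi_W$ is linear in $F$. If it contains a neighborhood of zero, it is everything. ∎

A similar passage from a full-rank Jacobian to surjectivity is used for two-layer networks in Ref. [12].

We construct free points in two settings at once. Setting G will treat generic states, and setting E will treat every state.

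* **Setting G** ($p\ge2$). Put $d=K+1$. The latent coordinates are $z_1,\dots,z_d$, and we write $t=z_d$ and $z_0=p-\sum_{i=1}^d z_i$. All points are *allowed*. A matrix function with $k$ columns is *admissible* if it equals $(\partial_1F,\dots,\partial_kF)$ for some $F$ of degree at most $p$.

* **Setting E** ($p\ge3$). Fix $d\ge K$. The latent coordinates are $t=z_0$ and $z_1,\dots,z_d$. A point is *allowed* if $z_1,\dots,z_d\in\{0,\dots,p-2\}$. A matrix function is *admissible* if its entries are affine functions.

In each setting, the admissible matrices of a given size form a vector space. For a multi-index $\alpha\in\mathbb Z_{\ge0}^d$, define
$$
\ell_\alpha(z)=\prod_{i=1}^d\prod_{j=0}^{\alpha_i-1}(z_i-j).
$$
Let $\mathcal A$ be the set of $\alpha$ with $|\alpha|=p$. In setting E we also require all $\alpha_i\le p-2$. Put $H=|\mathcal A|$. Then
$$
H=N\quad\text{in G},\qquad H=N(d-1)-d^2\quad\text{in E}. \tag{S3}
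$$
The second formula holds because the excluded multi-indices are the $d^2$ distinct vectors $(p-1)e_i+e_j$.

Every hyperplane $t=\tau$ contains $H$ allowed points at which a polynomial of degree at most $p$ can take arbitrary values. In G, this is ordinary interpolation on $\mathbb C^K$. In E, take the points $(\tau,\alpha)$ with $\alpha\in\mathcal A$. Among these, $\ell_\alpha$ is nonzero only at $(\tau,\alpha)$.

**Adding tangent directions.** The next lemma reduces the problem to matrices with at most $c$ columns.

**Lemma 2.** *Suppose that $M$ allowed points are free for an admissible $(k+c)\times k$ matrix $J$, and that $k+c\le K$. Then $M+H$ allowed points are free for some admissible $(k+2c)\times(k+c)$ matrix.*

*Proof.* Choose $\tau$ different from the $t$-coordinate of every old point, and add the $H$ interpolation points on $t=\tau$. After adding a small generic constant matrix to $J$, the old points remain free and $J$ has rank $k$ at each new point.

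Let $B$ be a constant $(k+c)\times c$ matrix, and put
$$
J'=\begin{pmatrix}J&B+C\\0&(t-\tau)I_c\end{pmatrix}.
$$
In E, take $C=0$. In G, take $C=\partial F/\partial z'$, where $z'=(z_{k+1},\dots,z_{k+c})$. These coordinates do not include $t$, so $J'$ comes from the map $(F+Bz',\,(t-\tau)z')$. In both settings $J'$ is admissible. For generic $B$, the square matrix $(J,\;B+C)$ is invertible at every new point.

We now solve Eq. (S2) for $J'$ in four steps.

1. At the new points, the lower block row of $J'$ vanishes. Satisfy the lower equations there by choosing the lower components of $h$.
2. At the old points, $t\ne\tau$. Satisfy the lower equations there by choosing the last $c$ entries of $\xi_x$.
3. Satisfy the upper equations at the old points using their freeness for $J$.
4. Satisfy the upper equations at the new points by inverting $(J,\;B+C)$.

No step disturbs an earlier one. ∎

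**Linear blocks.** We next construct the starting configuration. The splitting into blocks follows the idea of the Horace method [13].

**Lemma 3.** *Let $0\le r\le\min\{c,d\}$. There is an admissible $(r+c)\times r$ matrix with a free list of allowed points whose length is at least*
$$
H\Bigl(1+\frac rc\Bigr)\quad\text{if }p\ge3,\qquad\qquad N+\frac{rK^2}{2c}\quad\text{if }p=2\text{ (setting G)}.
$$

*Proof. Step 1: splitting into blocks.* The blocks are indexed by $\beta\in\mathbb Z_{\ge0}^d$ with $|\beta|=p-1$. In E we also require all $\beta_i\le p-2$. Let $\mu$ be the smallest index with $\beta_\mu>0$, and set
$$
\Pi_\beta=\{z:z_i=\beta_i\text{ for all }i>\mu\}.
$$
Let $I_\beta=\{1,\dots,\mu\}$ in G, and $I_\beta=\{1\le i\le\mu:\beta_i<p-2\}$ in E. Each $\alpha\in\mathcal A$ has a unique expression $\beta+e_i$ with $i\in I_\beta$, in which $i$ is the first index in the support of $\alpha$. Thus
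$$
\sum_\beta|I_\beta|=H. \tag{S4}
$$

Order the blocks so that $\beta'\succ\beta$ when $\beta'_j>\beta_j$ at the last index $j$ where they differ. This index must satisfy $j>\mu$. Otherwise we would have $\beta'_j>\beta_j=\sum_{i\le j}\beta_i=\sum_{i\le j}\beta'_i$, which is impossible. Hence $\ell_{\beta'}$ contains the factor $z_j-\beta_j$ and vanishes on $\Pi_\beta$.

In block $\beta$, use the coordinates $\zeta_0=z_0$ and $\zeta_i=z_i-\beta_i$ for $i\ge1$. The functions of the block are $\ell_\beta$ times the linear forms in $\zeta_0$ and $\zeta_i$, $i\in I_\beta$. They have degree at most $p$. The points of the block will be chosen on $\Pi_\beta$.

With $h$ built from these functions, Eq. (S2) is block triangular, so it suffices to make each diagonal block surjective. For fixed points, this is a Zariski-open condition on the vector space of admissible $J$. Finitely many nonempty Zariski-open subsets of a vector space intersect. We may therefore exhibit a different $J$ for each block.

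*Step 2: one block.* Write $I=I_\beta$ and $m=|I|$. Take the $m+1$ points $\zeta=e_0$ and $\zeta=e_i$, $i\in I$. If $r=0$, these points already give the claimed counts, so assume $r\ge1$.

We add $q$ extra points, described by a nonnegative matrix $(v_{ji})$ with $0\le j<q$ and $i\in I$. For small $\epsilon>0$, they are
$$
\zeta^j=e_0+\epsilon\sum_iv_{ji}(e_i-e_0)\quad\text{in G},\qquad
\zeta^j=\epsilon^{-1}e_0+\sum_iv_{ji}e_i\quad\text{in E}.
$$
In G, all these points satisfy the required relation $\sum_{i=0}^d\zeta_i=1$. In E, we will take $v_{ji}\in\{0,1\}$, so that the points are allowed. All the points lie on $\Pi_\beta$ and have $\ell_\beta>0$. The factor $\ell_\beta$ can therefore be absorbed into $\xi_x$ and $w_x$.

Give each pair $(i,b)\in I\times\{1,\dots,r\}$ one of $c$ colors, and let $A_{ib}\in\mathbb C^c$ be the corresponding coordinate vector. For $p=2$ we require $A_{ib}=A_{bi}$ whenever both are defined. Let $A_i$ be the $c\times r$ matrix with columns $A_{ib}$, and let $J_0=\binom{I_r}{0}$.

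There is an admissible $J$ with two properties:

* The lower $c$ rows of $J(e_i)$ equal $A_i$.
* A nonzero scalar multiple of $J(\zeta^j)$ tends to $J_0$ as $\epsilon\to0$.

In E, take $J=\zeta_0J_0+\sum_i\zeta_i\binom0{A_i}$. In G, take $F=(z_1,\dots,z_r,P)$. For $p\ge3$, let
$$
P=\sum_{i\in I}\sum_{b=1}^r\frac{\zeta_i^2\zeta_b}{1+2\delta_{ib}}\,A_{ib}.
$$
For $p=2$, let $P$ be a quadratic form in $\zeta_1,\dots,\zeta_d$ with $\partial_i\partial_bP=A_{ib}$. In both cases $\partial_bP(e_i)=A_{ib}$ and $\partial_bP(e_0)=0$, as needed.

The equations at the first $m+1$ points determine the linear function $h$. We take $h(e_0)=w_0$ and $h(e_i)=w_i-J(e_i)\xi_i$. The equations at the extra points can then be solved for all targets if the map
$$
(\xi,\eta)\mapsto\Bigl(\sum_iv_{ji}J(e_i)\xi_i+J(\zeta^j)\eta_j\Bigr)_{0\le j<q}
$$
is onto. By openness, it suffices to check this with $J_0$ in place of $J(\zeta^j)$, and then fix a small $\epsilon$.

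The variables $\eta_j$ now supply the upper $r$ components. In the lower components, each entry $\xi_{ib}$ affects only the color of $(i,b)$. The block is therefore surjective under the following condition.

> (∗) For each color, the columns $(v_{ji})_j$ span $\mathbb C^q$, where $i$ ranges over the first indices of the pairs with that color.

*Step 3: coloring for $p\ge3$.* List the pairs $(i,b)$ lexicographically at positions $0,\dots,mr-1$. Give the pair at position $jc+\gamma$, with $0\le\gamma<c$, the color $\gamma$, and say that it lies in round $j$. There are $q=\lfloor mr/c\rfloor$ complete rounds. Set $v_{ji}=1$ if some pair $(i,b)$ lies in round $j$, and $v_{ji}=0$ otherwise.

Fix $\gamma$, and let $i_j$ be the first index of the pair at position $jc+\gamma$. Each $i$ occupies $r\le c$ consecutive positions. Hence the $i_j$ are distinct, and the $q\times q$ matrix $(v_{j,i_{j'}})$ is tridiagonal with unit diagonal. Its $(j,j+1)$ and $(j+1,j)$ entries cannot both be nonzero, because only one index can straddle the boundary between two given rounds. Its determinant is therefore $1$, and (∗) holds.

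The block has $m+1+\lfloor mr/c\rfloor\ge m(1+r/c)$ points. Summing with Eq. (S4) proves the lemma for $p\ge3$.

*Step 4: coloring for $p=2$.* There is now one block for each $m=1,\dots,K+1$, with $I=\{1,\dots,m\}$. Take $v_{ji}=i^{\,j}$, so that any $q$ columns are independent. We need a symmetric coloring in which every color occurs for at least $q$ different first indices.

Sort the pairs into $r$ classes according to $i+b\bmod r$. Each class contains exactly one pair for each $i$. Within a class, couple $(i,b)$ with $(b,i)$ whenever both exist and are distinct. Couple the remaining pairs arbitrarily, leaving at most one over.

Regard each couple as an edge joining its two first indices. This gives $r$ matchings on $I$, each with $\lfloor m/2\rfloor$ edges. Add $c-r$ empty matchings.

We equalize their sizes by the standard exchange argument [14]. Suppose two matchings differ in size by at least two. Their union, viewed as a multigraph, then has a path component with one more edge from the larger matching. Swapping the edges along this path lowers the sum of the squared sizes. We eventually reach $c$ matchings whose sizes differ by at most one.

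Color each couple by its matching, and color any leftover pairs arbitrarily. This coloring is symmetric, and (∗) holds with
$$
q=q_m=2\bigl\lfloor\rho\lfloor m/2\rfloor\bigr\rfloor,\qquad\rho=r/c.
$$
For $m\ge2$ and $s\in[m-2,m-1]$, we have $q_m\ge2\lfloor\rho s/2\rfloor$. The mean of the fractional part over any interval starting at zero is at most $1/2$. Therefore
$$
\sum_{m=1}^{K+1}q_m\ge\int_0^K2\lfloor\rho s/2\rfloor\,ds\ge\frac{\rho K^2}2-K.
$$
Adding $\sum_m(m+1)=N+K+1$ completes the proof. ∎

**Proof of the upper bound in Theorem 1(a).** Work in setting G. Write $K=\nu c+r$ with $0\le r<c$. Apply Lemma 3, and then apply Lemma 2 a total of $\nu$ times. This produces an admissible $R\times K$ matrix.

If $p\ge3$, the number of free points is at least $N(1+r/c+\nu)=RN/c\ge D$.

If $p=2$, Eq. (S1) reads
$$
D\le N+\frac{K^2(K+1)}{2c}. \tag{S5}
$$
When $c\le K$, we have $\nu\ge1$, and the construction gives at least $(1+\nu)N+rK^2/(2c)$ points. This exceeds the right side of Eq. (S5) by $\nu(K+1)-rK/(2c)>0$.

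When $c>K$, apply Lemma 3 with $r=K+1=d$ instead. The resulting matrix has $R+1$ rows, and the number of free points is at least the right side of Eq. (S5). Delete one row.

In every case, Lemma 1 applies with $W=K+1$. ∎

**Proof of Theorem 1(b) for $p\ge3$.** Work in setting E, with $d$ chosen so that $H\ge N$. For $p=3$, take $d=K+3$, which gives $H=\binom d3=N$. For $p\ge4$, take $d=K+2$. Equation (S3) then gives
$$
H-N=\binom{K+p}{p-1}-(K+2)^2\ge\binom{K+4}3-(K+2)^2\ge0.
$$
As above, Lemmas 2 and 3 give an affine $R\times K$ matrix $J$ with at least $HR/c\ge D$ free allowed points. Let $J_1,\dots,J_K$ be its columns, and define
$$
F(z)=\sum_{b=1}^KQ(z_b)\,J_b(z),\qquad Q(s)=\prod_{j=0}^{p-2}(s-j).
$$
This map has degree at most $p$. At an allowed point, $F=0$ and $\partial_bF=Q'(z_b)J_b$ with $Q'(z_b)\ne0$. The points are thus free for $(\partial_1F,\dots,\partial_KF)$, and Lemma 1 shows that $\Phi_{d+1}$ is onto. ∎

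**Proof of Theorem 1(b) for $p=2$.** Put $T=\lceil\sqrt{K+1}\,\rceil$ and $k=K+2+T$. If $R\le k$, the Schmidt decomposition suffices, so assume $R>k$.

We use $k+3T$ latent coordinates. They are $u_1,\dots,u_k$ together with the coefficients of $T$ polynomials $s_0(X),\dots,s_{T-1}(X)$ of degree at most two. Let $\omega_j$ be the coefficient of $X^2$ in $s_j$. Index the coordinate vectors of $\mathbb C^R$ modulo $R$, and define the quadratic map
$$
F=\sum_{j=0}^{T-1}\sum_{i=1}^k\bigl(u_i\,s_j(i)-\omega_j\bigr)\,e_{jk+i}.
$$
A point of *type $j$*, with parameters $\sigma,\sigma'\notin\{1,\dots,k\}$, is given by
$$
s_j(X)=(X-\sigma)(X-\sigma'),\qquad s_{j'}=0\ \ (j'\ne j),\qquad u_i=\frac1{(i-\sigma)(i-\sigma')}.
$$
At such a point $F=0$, and $\partial F/\partial u_i$ is a nonzero multiple of $e_{jk+i}$. With $J=\partial F/\partial u$, the variables $\xi_x$ in Eq. (S2) therefore match all outputs in the window $\{jk+1,\dots,jk+k\}$. Each component of $h$ only has to interpolate at the points whose window misses that output.

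Take $D$ points, with at most $\lceil D/T\rceil$ of each type. The windows are consecutive and shorter than $R$, so each output lies in at least $\lfloor Tk/R\rfloor$ of them. Since $Tk\ge(T+1)K$, the number of windows missing a given output is at most
$$
T+1-\frac{Tk}R\le(T+1)\Bigl(1-\frac KR\Bigr)\le(T+1)\frac ND,
$$
where the last step is Eq. (S1). This number is also at most $T$. Hence each component of $h$ must interpolate at no more than
$$
\Bigl(1+\frac1T\Bigr)N+T\le N+T(K+2)\le\binom k2
$$
points. Here we used $N\le(K+1)^2\le T^2(K+1)$.

The $\binom k2$ products $u_iu_{i'}$ with $i<i'$ are linearly independent functions of $(\sigma,\sigma')$. Indeed, only $u_iu_{i'}$ has a nonzero iterated residue at $\sigma=i$, $\sigma'=i'$. For generic parameters, these products therefore interpolate arbitrary values on any set of at most $\binom k2$ of the points.

The points are thus free, and Lemma 1 shows that $\Phi_{k+3T}$ is onto. Finally, $k+3T=K+2+4T$. ∎

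**Proof of Theorem 2.** We use the symmetric-subspace moment method of Ref. [15]. Here $K$ is arbitrary, $N=N(K)$ and $M=RD$.

Choose an orthonormal basis $b_\alpha$ of $V$ and write $f=\sum_\alpha a_\alpha\otimes b_\alpha$. Then $a$ is a Haar-random unit vector in $\mathbb C^M$. For a normalized $f'$ of width $K$, put $a'_\alpha(x)=\sum_y\overline{b_\alpha(y)}f'(x,y)$. The vector $a'$ lies in the image of $\Phi_K$, has norm at most one, and satisfies $\langle f'|f\rangle=\langle a'|a\rangle$.

For an integer $s\ge1$, let $\Pi_s$ be the orthogonal projector onto the span of all $a'^{\otimes s}$ with $a'$ in the image of $\Phi_K$. Then $\mathcal F_K^s\le\langle a^{\otimes s}|\Pi_s|a^{\otimes s}\rangle$.

The vector $\Phi_K^{\otimes s}$ is a polynomial in the parameters. It is homogeneous of degree $s$ in the $RN$ coefficients of $F$, and has degree at most $ps$ in the $KD$ latent coordinates. The number of such monomials bounds the rank of $\Pi_s$. The Haar average of $(|a\rangle\langle a|)^{\otimes s}$ is the normalized projector onto the symmetric subspace, so
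$$
\mathbb E\,\mathcal F_K^s\le\binom{RN+s-1}s\binom{KD+ps}{KD}\Big/\binom{M+s-1}s. \tag{S6}
$$
We estimate this with the inequality
$$
\binom{i+j}i\le(1+\chi)^i(1+1/\chi)^j\qquad(\chi>0), \tag{S7}
$$
which states that one term of a binomial distribution is at most one.

For Eq. (6), take $s=RN+KD\lceil\log_2(p+1)\rceil$. By Eq. (S7) with $\chi=p$, the numerator in Eq. (S6) is at most
$$
2^{RN+s}(p+1)^{KD}e^s\le(4e)^s.
$$
The denominator is at least $(M/s)^s$. Jensen's inequality gives $\mathbb E\,\mathcal F_K\le4es/M$, which is Eq. (6).

For Eq. (7), take $s=\lambda M$ and put $S=RN+KD\le(1-\delta)M$. The numerator counts some of the monomials of degree at most $(p+1)s$ in $S$ variables. By Eq. (S7) with $\chi=(p+1)\lambda$, it is at most
$$
\binom{S+(p+1)s}S\le\bigl((p+2)\lambda\bigr)^Se^M.
$$
The denominator equals $\prod_{j=1}^{M-1}(s+j)/j\ge\lambda^{M-1}$. Hence
$$
\mathbb E\,\mathcal F_K^s\le\lambda\bigl[e(p+2)\lambda^{-\delta}\bigr]^M\le\lambda e^{-2M}.
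$$
Markov's inequality at the level $(e^{-1/\lambda})^s=e^{-M}$ gives Eq. (7). ∎
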